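\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Int}{\operatorname{int}}

\title{The optimal bound on the distance\\ between accidental slopes of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study closed accidental surfaces with different slopes in the exterior of a knot in $S^3$. By an inequality of Ichihara and Ozawa, the slope of such a surface of genus $g$ is within distance $2g-2$ of every other accidental slope of the knot. We prove that this is optimal for every $g\geq 2$: each distance $d$ is realized on a hyperbolic knot with one surface of the least genus allowed, $\lceil d/2\rceil+1$. As an application of our constructions, the largest number of integral slopes carried by the accidental surfaces of genus at most $g$ of a hyperbolic knot is $2g-O(\log g)$.
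\end{abstract}

\section{Introduction}

Let $K$ be a knot in $S^3$, with exterior $E(K)$. A closed connected essential surface $S$ in $E(K)$ is \textit{accidental} if there is an annulus in $E(K)$, with interior disjoint from $S$, joining an essential curve of $S$ to an essential curve of $\partial E(K)$. The slope of the second curve is the \textit{accidental slope} of $S$. When $K$ is hyperbolic, these are the closed essential surfaces with accidental parabolics.

Accidental surfaces are common. For instance, Menasco proves in \cite{Menasco} that every closed essential surface in the exterior of a prime alternating knot is accidental, with meridional slope. Their slopes, however, are restricted. By Lemma 2.5.3 of Culler, Gordon, Luecke and Shalen \cite{CGLS}, an accidental slope is meridional or integral, and by Ichihara and Ozawa \cite{IO1} it depends only on the surface. It is also a boundary slope, so by Hatcher \cite{Hatcher} each knot has finitely many.

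A knot can have more than one integral accidental slope. In fact, Ozawa's survey \cite{Ozawa-survey} records examples, for each $m$, of hyperbolic knots with accidental slopes $0,1,\ldots,m$. It also records that any finite set of even integers occurs among the slopes of the essential spanning surfaces of some hyperbolic knot. Those statements give no control on the genus of the surfaces. In the other direction, Ichihara and Ozawa show in \cite{IO2} that distant slopes force large genus: if $S$ and $S'$ have accidental slopes $r$ and $r'$, then
\begin{equation}\label{IO}
\Delta(r,r')\leq \min\{-\chi(S),-\chi(S')\}.
\end{equation}
Here $\Delta$ is the minimal intersection number of the slopes, which is $|r-r'|$ when both are integers.

The proof of \eqref{IO} is an Euler characteristic count that makes little use of the ambient manifold being $S^3$. This leaves the problem of finding the true bound for knots in $S^3$. We solve it in Theorem \ref{main} and its Corollary \ref{sharp}.

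\begin{thm}\label{main}
Let $d$ be a positive integer and $g=\lceil d/2\rceil+1$. There is a hyperbolic knot in $S^3$ with accidental surfaces $S$ and $S'$, whose slopes are integers differing by $d$, such that $S$ has genus $g$. The genus of $S'$ is also $g$, unless $d\equiv 2 \pmod 4$, in which case it is $g+1$.
\end{thm}

\begin{cor}\label{sharp}
For every $g\geq 2$, the largest distance between the slope of a genus $g$ accidental surface of a hyperbolic knot in $S^3$ and another accidental slope of the same knot is exactly $2g-2$.
\end{cor}

Inequality \eqref{IO} also bounds the number of slopes in terms of the genus.

\begin{defn}
For $g\geq 2$, let $n(g)$ be the maximum, over all hyperbolic knots in $S^3$, of the number of integers that are slopes of accidental surfaces of genus at most $g$.
\end{defn}

\begin{thm}\label{many}
For every $g\geq 2$ there is a hyperbolic knot in $S^3$ for which at least $2g-3\log_2 g-10$ consecutive integers are slopes of accidental surfaces of genus at most $g$.
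\end{thm}

\begin{cor}\label{count}
We have $2g-3\log_2 g-10\leq n(g)\leq 2g-1$. In particular, $n(g)/g$ converges to $2$.
\end{cor}

\begin{rem}
Two finer points are not decided here. One is whether both surfaces can have genus $g$ in Theorem \ref{main} when $d\equiv 2\pmod 4$. The other is whether the logarithmic term in Corollary \ref{count} is necessary.
\end{rem}

Each of our surfaces bounds a knotted handlebody in which $K$ is parallel to a boundary curve. This way of producing accidental surfaces is familiar from totally knotted Seifert surfaces; see \cite{IO1} and \cite{OT}. The difficulty is to place several such handlebodies, of small genus, around the same knot.

For even distances we use the checkerboard surfaces of an alternating diagram on a closed surface, as studied by Hayashi \cite{Hayashi} and Ozawa \cite{Ozawa-alt}, but with annular regions. We embed the closed surface by the high distance method of Kobayashi \cite{Kobayashi} and Hempel \cite{Hempel}, as is done for knots in \cite{MMS}. Odd distances cannot come from spanning surfaces, whose slopes are even. For these we arrange that the union of the handlebodies is again a handlebody, and we embed it with a theorem of Myers \cite{Myers}.

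Section \ref{prelim} contains the setting and a proof of \eqref{IO}. The two constructions are in Sections \ref{even} and \ref{odd}. In Section \ref{proof} we combine them to prove Theorem \ref{main}, and in Section \ref{number} we prove Theorem \ref{many}.

\section{Preliminaries}\label{prelim}

All $3$-manifolds are compact and orientable, intersections are transverse, and $N(\cdot)$ denotes a regular neighborhood. A properly embedded disk is \textit{essential} if its boundary bounds no disk in the boundary of the manifold.

\begin{defn}
Let $M$ be an irreducible $3$-manifold, and $F\subset\partial M$ a compact subsurface whose boundary curves are essential in $\partial M$. The pair $(M,F)$ is \textit{tight} if every essential disk of $M$ meets $\partial F$ in at least four points.
\end{defn}

The pair is tight whenever $M$ is $\partial$-irreducible. It is also tight when $M$ is a solid torus and $F$ is an annulus that winds twice around it. The next lemma is standard.

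\begin{lem}\label{gluing}
If $(M_1,F)$ and $(M_2,F)$ are tight, then $M=M_1\cup_F M_2$ is irreducible and $\partial$-irreducible, and $F$ is incompressible and $\partial$-incompressible in $M$.
\end{lem}
\begin{proof}
Let $D'\subset M_i$ be a properly embedded disk meeting $\partial F$ in at most two points. Then $\partial D'$ bounds a disk $D''$ in $\partial M_i$. As $D''$ contains no component of $\partial F$, it meets $\partial F$ in at most one arc. This shows that $F$ is incompressible and $\partial$-incompressible, and hence that $M$ is irreducible.

Suppose $D$ is an essential disk of $M$, isotoped so that $|D\cap F|$ is minimal. Then $D\cap F$ contains no circle. If it contains an arc, let $D'$ be an outermost subdisk of $D$. An isotopy across the ball bounded by $D'\cup D''$ reduces $|D\cap F|$, which is a contradiction. If $D\cap F$ is empty, take $D'=D$. Then $D''\subset\partial M$, and $D$ is not essential.
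\end{proof}

\begin{lem}\label{annulus}
Let $A$ be an annulus properly embedded in a handlebody $V$, and suppose that $\partial A$ bounds an annulus $A'\subset\partial V$. If the core of $A$ is nontrivial and is not a proper power in $\pi_1(V)$, then $A$ is parallel to $A'$.
\end{lem}
\begin{proof}
The torus $A\cup A'$, pushed into $V$, is compressible and does not lie in a ball. So it bounds a solid torus. The core of $A$ winds once around this solid torus, as it is neither trivial nor a proper power.
\end{proof}

A curve on the boundary of a handlebody is \textit{disk-busting} if it meets every essential disk. All our accidental surfaces are obtained from the following lemma.

\begin{lem}\label{inner}
Let $V$ be a handlebody of genus at least two, and $\ell\subset\partial V$ a disk-busting curve. Let $K$ be obtained by pushing $\ell$ into the interior of $V$, and write $V_K=V-\Int N(K)$.
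\begin{itemize}
\item[(a)] $V_K$ is irreducible and $\partial$-irreducible.
\item[(b)] If $V\subset S^3$ has $\partial$-irreducible exterior, then $\partial V$ is an accidental surface for $K$. Its slope is the framing that $\partial V$ induces on $\ell$.
\item[(c)] If $\ell$ is not a proper power in $\pi_1(V)$, then every incompressible torus in $V_K$ is parallel to $\partial N(K)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $F$ be an annular neighborhood of $\ell$ in $\partial V$. If an essential disk meets $\ell$ exactly once, then the band sum of two copies of it along $\ell$ is an essential disk missing $\ell$. So no such disk exists, and $(V,F)$ is tight. Now $V_K\cong V\cup_F(T^2\times I)$, where $F$ is glued to an essential annulus in $T^2\times\{1\}$ and $T^2\times\{0\}=\partial N(K)$. Hence (a) follows from Lemma \ref{gluing}.

In (b), the surface $\partial V$ is incompressible on both sides, and it is not a torus. The required annulus is the one between $\ell$ and $K$.

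For (c), isotope the torus to meet $F$ minimally. Its pieces in $V$ are annuli with boundary in $F$. These are parallel into $F$ by Lemma \ref{annulus}, so there are none. As a handlebody contains no incompressible torus, the torus lies in $T^2\times I$.
\end{proof}

We use two well known facts to recognize disk-busting curves and hyperbolic knots.

\begin{lem}\label{word}
Let $x_1,\ldots,x_n$ be a basis of the fundamental group of a handlebody, $n\geq 2$. A boundary curve representing $x_1^{p_1}\cdots x_n^{p_n}$, with all $|p_i|\geq 2$, is disk-busting.
\end{lem}
\begin{proof}
The Whitehead graph of this word contains a cycle through all $2n$ vertices. So it is connected and has no cut vertex. By Whitehead's lemma (see \cite{Stallings}), the word lies in no proper free factor. On the other hand, a curve that misses an essential disk is conjugate into a proper free factor.
\end{proof}

\begin{lem}\label{hyp}
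Suppose that $E(K)$ contains a closed incompressible surface of genus at least two, and that every incompressible torus in $E(K)$ is boundary parallel. Then $K$ is hyperbolic.
\end{lem}
\begin{proof}
The first hypothesis excludes the trivial knot and the torus knots, and the second excludes satellites. The result follows from Thurston's theorem \cite{Thurston}.
\end{proof}

The upper bound is due to Ichihara and Ozawa. We include a proof, in the form that we need, to keep the paper self-contained.

\begin{prop}[Ichihara--Ozawa \cite{IO2}]\label{bound}
Let $S$ and $S'$ be accidental surfaces of genus at least two in $E(K)$, with slopes $r$ and $r'$. Then $\Delta(r,r')\leq-\chi(S)$.
\end{prop}
\begin{proof}
Write $\Delta=\Delta(r,r')$, and assume $\Delta>0$. Let $Y$ be the union of the side of $S'$ that does not contain $K$ with a neighborhood of the accidental annulus of $S'$. Then $Y$ is homeomorphic to that side, so it is $\partial$-irreducible. Its boundary is the union of an annulus in $\partial E(K)$ and a properly embedded surface $F'$, which has two boundary curves of slope $r'$. The surface $F'$ is incompressible because $S'$ is. It has no annulus component, so it is also $\partial$-incompressible. Define $F$ from $S$ in the same way; then $\chi(F)=\chi(S)$.

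Isotope $F$ so that $\partial F$ and $\partial F'$ meet minimally and every component of $F\cap F'$ is essential in both surfaces. Then $F\cap F'$ contains $2\Delta$ arcs. For each piece $P$ of $F$ cut along $F'$, let $a(P)$ be the number of these arcs in $\partial P$. We have
$$\chi(F)=\sum_P\Big(\chi(P)-\tfrac12 a(P)\Big).$$
Every term is at most zero, since a disk piece has $a(P)\geq 2$.

No piece in $Y$ is a disk. Otherwise its boundary would bound a disk in $\partial Y$, cut by $\partial F'$ in arcs. An outermost subdisk would show that some arc of $F\cap F'$ is inessential in $F'$, or that $\partial F$ and $\partial F'$ do not meet minimally. Each of the $2\Delta$ arcs is adjacent to one piece in $Y$, so the pieces in $Y$ contribute at most $-\Delta$ to the sum. Therefore $\chi(S)\leq-\Delta$.
\end{proof}

\section{Accidental surfaces from checkerboard surfaces}\label{even}

In this section we attain equality in Proposition \ref{bound}. Fix an integer $e\geq 1$.

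Start with a circle in $S^2$, with one side black and the other white. Add $e$ curls to it, and choose the crossings so that the resulting knot diagram is alternating. The monogon of a curl is black or white, according to the side on which the curl is placed. If $e$ is odd, make all the monogons black; there are then $e+1$ black regions and one white region. If $e$ is even, make exactly one monogon white; there are then $e$ black regions and two white regions. In both cases the number of black regions is even.

Remove an open disk from each region. Join the black boundary circles in pairs by annuli, whose union we denote by $F_b$. Cap the white boundary circles with a connected surface $F_w$, which is an annulus if $e$ is even and a once-punctured torus if $e$ is odd. Make these gluings so that the resulting closed surface $\Sigma$ is orientable. Since $\chi(\Sigma)=-e+\chi(F_w)$, its genus is at least two. The curves of $\partial F_b\cup\partial F_w$ are essential in $\Sigma$. The surface $\Sigma-F_w$ is connected and has Euler characteristic $-e$.

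The diagram now defines a knot $K$ in $\Sigma\times[-1,1]$, with black and white checkerboard surfaces $P_b$ and $P_w$. Each is made of the regions of one color and $e$ twisted bands, so
\begin{equation}\label{chi}
\chi(P_b)=-e,\qquad \chi(P_w)=-e+\chi(F_w).
\end{equation}
The curves of $P_b$ and $P_w$ on $\partial N(K)$ meet twice at each crossing. All these intersections have the same sign, because the diagram is alternating. So the framings of $K$ given by $P_b$ and $P_w$ differ by $2e$.

\begin{lem}\label{embed}
There is a decomposition $S^3=H_-\cup(\Sigma\times[-1,1])\cup H_+$, with $H_\pm$ handlebodies, such that each curve $c$ of $\partial F_b\cup\partial F_w$ satisfies the following.
\begin{itemize}
\item[(a)] Every essential disk of $H_\pm$ meets $c\times\{\pm1\}$ in at least six points.
\item[(b)] Every incompressible annulus in $H_\pm$ that misses $c\times\{\pm1\}$ is boundary parallel.
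\end{itemize}
\end{lem}
\begin{proof}
Identify $\Sigma$ with a Heegaard surface of $S^3$. Let $\mathcal D$ be the set of curves that bound an essential disk on one side or the other. By Masur \cite{Masur}, the closure of the set of disk boundaries of a handlebody is nowhere dense in the space of projective measured laminations. So there is a pseudo-Anosov map $\psi$ of $\Sigma$ whose attracting lamination $\lambda$ lies outside the closure of $\mathcal D$.

For any essential curve $c$, the distance in the curve complex from $\psi^n(c)$ to $\mathcal D$ tends to infinity. This is the argument of \cite{Kobayashi} and \cite{Hempel}. If it failed, a subsequence of paths of a fixed length from $\psi^n(c)$ to $\mathcal D$ would converge to a finite sequence of laminations. This sequence would start at $\lambda$, and consecutive terms would have intersection number zero. As $\lambda$ is minimal, filling and uniquely ergodic, all terms would equal $\lambda$, including the last one, which is in the closure of $\mathcal D$.

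Compose the identification with $\psi^n$, for $n$ large. Then (a) holds, because curves with bounded intersection number are at bounded distance. An incompressible annulus in a handlebody is $\partial$-compressible. If it is not boundary parallel, the $\partial$-compression gives an essential disk disjoint from it. A curve missing such an annulus is within distance two of $\mathcal D$, so (b) holds.
\end{proof}

From now on $K$ is regarded as a knot in $S^3$, through this decomposition. Define
$$V_b=(\Sigma-\Int F_w)\times[-1,1],\qquad V_w=(\Sigma-\Int F_b)\times[-1,1].$$
These handlebodies are regular neighborhoods of $P_b$ and $P_w$, respectively. Their exteriors in $S^3$ are
$$Y_b\cong H_-\cup_{F_w}H_+,\qquad Y_w\cong H_-\cup_{F_b}H_+.$$

\begin{lem}\label{both}
The surfaces $\partial V_b$ and $\partial V_w$ are accidental for $K$, and their slopes are integers that differ by $2e$.
\end{lem}
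\begin{proof}
By Lemma \ref{embed}(a), the pairs $(H_\pm,F_b)$ and $(H_\pm,F_w)$ are tight. So $Y_b$ and $Y_w$ are $\partial$-irreducible, by Lemma \ref{gluing}.

Let $P$ be either checkerboard surface, and $V$ the corresponding handlebody. Then $V$ is an $I$-bundle over $P$, and $K$ is obtained by pushing into $V$ the core $\ell$ of the vertical boundary annulus. The complement of $\ell$ in $\partial V$ retracts to the $\partial I$-bundle, which is $\pi_1$-injective. So $\ell$ is disk-busting. By Lemma \ref{inner}(b), $\partial V$ is accidental, and its slope is the framing given by $P$.
\end{proof}

\begin{lem}\label{annuli in Y}
The manifold $Y_b$ contains no incompressible torus. If it contains an incompressible annulus $A$ that is not boundary parallel, then $F_w$ is an annulus and $A$ is isotopic to $F_w$.
\end{lem}
\begin{proof}
Let $A$ be an incompressible torus, or an incompressible annulus that is not boundary parallel. Since $Y_b$ is irreducible and $\partial$-irreducible, $A$ is $\partial$-incompressible. By Lemma \ref{gluing}, $F_w$ is incompressible and $\partial$-incompressible too. Isotope $A$ so that $|A\cap F_w|$ is minimal. Then each component of $A\cap F_w$ is essential in both surfaces.

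Suppose that $A\cap F_w$ contains an arc. Then some piece of $A$ is a disk $D$ in $H_-$ or $H_+$ meeting $\partial F_w$ in four points. By Lemma \ref{embed}(a), $\partial D$ bounds a disk $D'$ in $\Sigma$. The curves of $\partial F_w$ cut $D'$ into a rectangle and two bigons. The arcs of $\partial D\cap F_w$ are essential in $F_w$, so the bigons lie outside $F_w$ and the rectangle lies in $F_w$. Pushing $D$ across the ball bounded by $D\cup D'$ reduces $|A\cap F_w|$, a contradiction.

Suppose that $A\cap F_w$ is a nonempty union of circles. Every piece of $A$ is then an incompressible annulus in $H_\pm$ that misses $\partial F_w$ and has a boundary curve in $F_w$. By Lemma \ref{embed}(b), it is parallel to an annulus $A'\subset\Sigma$. Take a piece that is innermost with respect to these parallelisms. As $\Sigma-F_w$ is connected and is not an annulus, either $A'\subset F_w$, or $A'$ contains exactly one curve of $\partial F_w$. In both cases an isotopy across the parallelism reduces $|A\cap F_w|$, a contradiction.

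So $A$ lies in one of the handlebodies and misses $F_w$. Hence it is not a torus, and it is parallel to an annulus $A'\subset\Sigma$ whose boundary lies outside $F_w$. If $A'$ misses $F_w$, then $A$ is boundary parallel in $Y_b$. Therefore $F_w\subset A'$. So $F_w$ is an annulus, and $A$ is isotopic to it.
\end{proof}

\begin{lem}\label{even hyperbolic}
The knot $K$ is hyperbolic.
\end{lem}
\begin{proof}
Let $T$ be an incompressible torus in $E(K)$, isotoped to meet $\partial V_b$ minimally.

Suppose that $T\cap\partial V_b$ is nonempty. The pieces of $T$ are then incompressible annuli, none of which is parallel into $\partial V_b$ in $E(K)$. By Lemma \ref{annuli in Y}, $F_w$ is an annulus, with boundary curves $z$ and $z'$. Moreover, we can assume that $T\cap\partial V_b$ lies in $(z\cup z')\times[-1,1]$.

Let $A$ be a component of $T\cap V_b$. The curves $z$ and $z'$ are the two boundary curves of $\Sigma-\Int F_w$, a connected surface of negative Euler characteristic. So they are not freely homotopic in $V_b$, with any orientations, and neither is a proper power. Hence $\partial A$ lies in one vertical annulus, say $z\times[-1,1]$, and by Lemma \ref{annulus} the annulus $A$ is parallel into it in $V_b$. By minimality, the region of parallelism contains $K$.

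It follows that $K$ can be isotoped, in $V_b$, into a small collar of $z\times[-1,1]$. Let $\alpha$ be an essential arc of $\Sigma-\Int F_w$ with both ends on $z'$. Then $\alpha\times[-1,1]$ is an essential disk of $V_b$ that misses this collar. This contradicts Lemma \ref{both}.

So $T$ misses $\partial V_b$, and by Lemma \ref{annuli in Y} it lies in $V_b$. Since $\chi(P_b)<0$, the curve $\partial P_b$ is not a proper power in $\pi_1(P_b)=\pi_1(V_b)$. By Lemma \ref{inner}(c), $T$ is boundary parallel. Now apply Lemma \ref{hyp}.
\end{proof}

\section{Accidental surfaces in a knotted handlebody}\label{odd}

In this section we treat odd distances. We produce many slopes at once, as this is needed in Section \ref{number}.

\begin{prop}\label{sums}
Let $d_1,\ldots,d_m$ be positive odd integers, and $g=\frac12\sum_{j=1}^m(d_j+3)$. There are a hyperbolic knot $K$ in $S^3$ and an integer $r$ such that, for every $\varepsilon\in\{0,1\}^m$, the knot $K$ has an accidental surface of genus $g$ and slope $r+\sum_j\varepsilon_jd_j$.
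\end{prop}

We first build a handlebody, called a \textit{block}, for a single odd integer $d=2e+1$, where $e\geq 0$.

Let $U=S^1\times D^2$, with angular coordinates $(\theta,\varphi)$ on $\partial U$. Consider the longitudes $\lambda_0=\{\varphi=0\}$ and $\lambda_1=\{\varphi=d\theta\}$, oriented by $\theta$. They cross at the $d$ points $x_i=(2\pi i/d,0)$, for $i=0,\ldots,2e$, always with the same sign. Choose a small disk $O_i\subset\partial U$ around each $x_i$. We remove the crossings with two kinds of attachment.

\begin{itemize}
\item[(1)] Take a second solid torus, with two oriented boundary curves $\alpha_0$ and $\alpha_1$ that cross exactly once. Choose them to meet a meridian disk coherently, in two and three points respectively. Glue a small disk around their crossing to $O_0$, so that $\lambda_i$ and $\alpha_i$ are spliced into one oriented curve, for $i=0,1$.
\item[(2)] For $j=1,\ldots,e$, attach a $1$-handle along $O_{2j-1}$ and $O_{2j}$. Identify these disks by the reflection that preserves the direction of $\lambda_0$ and reverses that of $\lambda_1$. Join the four pairs of corresponding loose ends by parallel arcs along the handle.
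\end{itemize}

The identification in (2) reverses orientation, so the result is an orientable handlebody $G$, of genus $e+2$. In (2), the curve $\lambda_0$ enters the handle at $O_{2j-1}$, comes back from $O_{2j}$ to $O_{2j-1}$ along $\partial U$, and goes through the handle again. The curve $\lambda_1$ goes through the handle once, and its segment from $O_{2j-1}$ to $O_{2j}$ closes up to a separate curve $u_j$. So $\lambda_0$ becomes one curve $w_0$, and $\lambda_1$ becomes curves $w_1,u_1,\ldots,u_e$. All these curves are disjoint. Write
$$\mathcal W_0=\{w_0\},\qquad \mathcal W_1=\{w_1,u_1,\ldots,u_e\}.$$

For $i=0,1$, let $\ell_i\subset\partial U$ be the translate of $\lambda_i$ by a fixed small angle $\delta>0$ in the $\varphi$ direction. We take the disks $O_j$ small enough to miss $\ell_0$ and $\ell_1$. Then $\ell_i$ lies on $\partial G$ and is disjoint from the curves of $\mathcal W_i$. After a small isotopy, $\ell_0$ and $\ell_1$ meet a disk $O$ around the point $(0,\delta)$ in the same arc. We take $O$ disjoint from the curves of $\mathcal W_0\cup\mathcal W_1$.

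Consider the following disks in $G$: a meridian disk of $U$ just before $x_0$, the meridian disk of the second solid torus, and, for each $j$, a meridian disk of $U$ between $x_{2j-1}$ and $x_{2j}$. They cut $G$ into a ball. Let $k,c,h_1,\ldots,h_e$ be the dual basis of $\pi_1(G)$. Reading off intersections, our curves represent the conjugacy classes of
\begin{equation}\label{words}
w_0=kc^2h_1^{-1}\cdots h_e^{-1},\qquad w_1=kc^3,\qquad u_j=h_j,\qquad \ell_0=\ell_1=kh_1\cdots h_e.
\end{equation}

To \textit{add a root} along a boundary curve $w$ of a $3$-manifold is to glue on a solid torus, identifying a neighborhood of $w$ with an annulus that winds twice around the solid torus. On the fundamental group, this adds a generator $a$ and the relation $a^2=w$.

\begin{lem}\label{roots}
\begin{itemize}
\item[]
\item[(a)] The elements $w_0,w_1,u_1,\ldots,u_e$ in \eqref{words} are a basis of $\pi_1(G)$. Adding roots along any subset of these curves gives a handlebody of genus $e+2$.
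\item[(b)] Let $V_i$ be obtained from $G$ by adding roots along the curves of $\mathcal W_i$. For some basis $y_1,\ldots,y_{e+2}$ of $\pi_1(V_i)$, the curve $\ell_i$ represents $y_1^{p_1}\cdots y_{e+2}^{p_{e+2}}$, with all $|p_j|\geq 2$.
\end{itemize}
\end{lem}
\begin{proof}
(a) From these elements we recover the $h_j$, then $kc^2$ and $kc^3$, and then $c$ and $k$. So they generate, and there are $e+2$ of them. Adding roots along members of a basis leaves the group free, of the same rank. The resulting manifold is irreducible, as the gluing annuli are incompressible. Hence it is a handlebody.

(b) In $V_1$ write $w_1=a^2$ and $u_j=b_j^2$. Then $a,c,b_1,\ldots,b_e$ is a basis, and
$$\ell_1=a^2c^{-3}b_1^2\cdots b_e^2.$$
In $V_0$ write $w_0=a^2$. Then $a,c,h_1,\ldots,h_e$ is a basis, and
$$\ell_0=a^2\,h_e\cdots h_1\,c^{-2}\,h_1\cdots h_e.$$
Put $z_0=c^{-2}$, $z_j=h_jz_{j-1}h_j$ and $t_j=h_jz_{j-1}$. Then $a,c,t_1,\ldots,t_e$ is a basis, $\ell_0=a^2z_e$, and $z_j=t_j^2z_{j-1}^{-1}$. By induction, $z_e$ is a product, in some order, of $c^{\pm2},t_1^{\pm2},\ldots,t_e^{\pm2}$, each occurring once.
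\end{proof}

Now take one block $G^j$ for each $d_j$, and use the superscript $j$ for the objects in it. Take a $3$-ball with a circle on its boundary, and $m$ disjoint boundary disks that each meet the circle in an arc. Glue the $j$-th disk to $O^j\subset\partial G^j$, matching the arcs and respecting the orientations of the blocks. This gives a handlebody $G^*$ of genus $g$.

For $\varepsilon\in\{0,1\}^m$, let $\ell_\varepsilon\subset\partial G^*$ be obtained from the circle by replacing its $j$-th arc with $\ell^j_{\varepsilon_j}-O^j$, for every $j$. Let $V_\varepsilon$ be obtained from $G^*$ by adding roots along the curves of $\mathcal W^j_{\varepsilon_j}$, for every $j$. Let $H$ be obtained from $G^*$ by adding roots along all the curves of all the $\mathcal W^j_0\cup\mathcal W^j_1$. By Lemma \ref{roots}(a), $V_\varepsilon$ and $H$ are handlebodies of genus $g$. We have $G^*\subset V_\varepsilon\subset H$ and $\ell_\varepsilon\subset\partial V_\varepsilon$.

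\begin{lem}\label{same knot}
\begin{itemize}
\item[]
\item[(a)] Pushed into $G^*$, all the curves $\ell_\varepsilon$ are isotopic to one knot $K$. For a suitable orientation of $G^*$, the framing of $K$ given by $\ell_\varepsilon$ exceeds the one given by $\ell_{(0,\ldots,0)}$ by $\sum_j\varepsilon_jd_j$.
\item[(b)] The curve $\ell_\varepsilon$ is disk-busting in $V_\varepsilon$.
\end{itemize}
\end{lem}
\begin{proof}
(a) In one block, $\ell_0$ and $\ell_1$ are graphs over the $\theta$-circle of $U=S^1\times D^2$, and they agree in $O$. So, once pushed into $U$, they are isotopic by a straight line isotopy in the disks $\{\theta\}\times D^2$, fixed near $O$. The curve $\ell_1$ turns $d$ more times around the meridian than $\ell_0$, so the framings induced by $\partial U$ differ by $d$. These changes take place in disjoint solid tori, with the same handedness, and so they add up.

(b) The group $\pi_1(V_\varepsilon)$ is the free product of the groups of the manifolds $V^j_{\varepsilon_j}$. The curve $\ell_\varepsilon$ represents a product of $m$ elements, one from each factor. The $j$-th of them is conjugate in its factor to $\ell^j_{\varepsilon_j}$ or to its inverse. The form given in Lemma \ref{roots}(b) is preserved by inversion, and also by conjugation if the basis is conjugated too. So Lemma \ref{word} applies.
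\end{proof}

By Myers \cite[Theorem 1.1]{Myers}, a $3$-ball contains $g$ disjoint properly embedded arcs whose exterior $Q$ is irreducible and $\partial$-irreducible, contains no incompressible torus, and contains no incompressible annulus other than boundary parallel ones. Regard this ball as a subset of $S^3$. The closure of $S^3-Q$ is a handlebody of genus $g$. We identify it with $H$, respecting the orientation in Lemma \ref{same knot}(a). In this way $K$ becomes a knot in $S^3$.

\begin{proof}[Proof of Proposition \ref{sums}]
The exterior of $V_\varepsilon$ is the union of $Q$ with the solid tori of the roots that are not used in $V_\varepsilon$. Each of these solid tori meets $Q$ in an annulus that winds twice around it. The annulus is essential in $\partial Q$, because its core is nontrivial in $\pi_1(H)$. By Lemma \ref{gluing}, the exterior of $V_\varepsilon$ is $\partial$-irreducible. By Lemmas \ref{same knot} and \ref{inner}(b), $\partial V_\varepsilon$ is an accidental surface of genus $g$ and slope $r+\sum_j\varepsilon_jd_j$, where $r$ is the framing given by $\ell_{(0,\ldots,0)}$.

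It remains to show that $K$ is hyperbolic. The manifold $H_K=H-\Int N(K)$ is obtained by adding roots to $V_\varepsilon-\Int N(K)$, for any fixed $\varepsilon$. So it is $\partial$-irreducible, by Lemmas \ref{inner}(a) and \ref{gluing}. Hence $\partial H$ is incompressible in $E(K)$. By the choice of $Q$, any incompressible torus $T$ in $E(K)$ can be isotoped into $H_K$.

Let $\mathcal A$ be the union of the annuli along which the roots are attached to $G^*$. These annuli are incompressible. Isotope $T$ in $H_K$ to meet $\mathcal A$ minimally.

Suppose that $T\cap\mathcal A$ is nonempty. Then $T$ contains a curve isotopic to a member $w$ of some $\mathcal W^j_i$, and $w$ is nonzero in $H_1(H;\mathbb Q)$. So $T$ does not lie in a ball of $H$, and it therefore bounds a solid torus in $H$. This solid torus contains $K$, as $T$ is incompressible in $H_K$. It follows that $[K]$ is a rational multiple of $[w]$ in $H_1(H;\mathbb Q)$. However, the curves along which roots were added form a basis of $H_1(H;\mathbb Q)$, and by \eqref{words} each block contributes
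$$\pm\Big(3[w_0]-2[w_1]+4\sum_{j}[u_j]\Big)$$
to $[K]$. So $[K]$ has at least two nonzero coordinates, which is a contradiction.

Hence $T$ misses $\mathcal A$. It cannot lie in one of the added solid tori, so it lies in $G^*-\Int N(K)$. The curve $\ell_\varepsilon$ meets the disk dual to $k$ in the first block exactly once. Therefore $G^*-\Int N(K)$ is a compression body with negative boundary $\partial N(K)$, and $T$ is parallel to $\partial N(K)$. By Lemma \ref{hyp}, $K$ is hyperbolic.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We separate the cases according to the parity of $d$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $d$ is odd. Apply Proposition \ref{sums} with $m=1$ and $d_1=d$. We obtain a hyperbolic knot with two accidental surfaces, of slopes $r$ and $r+d$. Both have genus $(d+3)/2=\lceil d/2\rceil+1$.

Suppose $d=2e$. Let $K$ be the knot of Section \ref{even}, and put $S=\partial V_b$ and $S'=\partial V_w$. By Lemmas \ref{both} and \ref{even hyperbolic}, $K$ is hyperbolic, and $S$ and $S'$ are accidental with integral slopes that differ by $d$. By \eqref{chi}, the genus of $S$ is $1-\chi(P_b)=e+1=g$. The genus of $S'$ is $1-\chi(P_w)=g-\chi(F_w)$. This equals $g$ when $e$ is even, and $g+1$ when $e$ is odd.
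\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
In a hyperbolic knot exterior, every accidental surface has genus at least two. So the distance is at most $2g-2$, by Proposition \ref{bound}. Theorem \ref{main}, with $d=2g-2$, attains this value.
\end{proof}

\section{On the number of accidental slopes of bounded genus}\label{number}

Each block in Proposition \ref{sums} widens the range of slopes by $d_j$ and raises the genus by $(d_j+3)/2$. To prove Theorem \ref{many}, we fill the whole range using few blocks.

\begin{proof}[Proof of Theorem \ref{many}]
We choose odd integers $d_1,d_2,\ldots$ recursively, writing
$$s_j=d_1+\cdots+d_j,\qquad q_j=s_j+3j.$$
Note that $q_j$ is even. Put $d_1=1$, so that $q_1=4\leq 2g$. If $q_j\geq 2g-2$, stop and put $m=j$. Otherwise, let $d_{j+1}$ be the largest odd integer such that
$$d_{j+1}\leq s_j+1\qquad\text{and}\qquad d_{j+1}\leq 2g-q_j-3.$$
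Then $d_{j+1}\geq 1$ and $q_{j+1}\leq 2g$. So the process ends, with $2g-2\leq q_m\leq 2g$.

By the first inequality and induction, every integer from $0$ to $s_m$ is the sum of a subcollection of $d_1,\ldots,d_m$. Proposition \ref{sums} then gives a hyperbolic knot for which $s_m+1$ consecutive integers are slopes of accidental surfaces of genus $q_m/2\leq g$.

If the second inequality is an equality at some step, then $q_{j+1}=2g$ and the process stops. So at every step except possibly the last, $d_{j+1}$ is the largest odd integer not exceeding $s_j+1$, and hence $s_{j+1}\geq 2s_j$. For $m\geq 2$ this gives $2^{m-2}\leq s_{m-1}\leq 2g$. Therefore $m\leq\log_2g+3$, which also holds when $m=1$. Finally,
$$s_m+1=q_m-3m+1\geq 2g-1-3m\geq 2g-3\log_2g-10.$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The lower bound is Theorem \ref{many}. By Proposition \ref{bound}, any two integral slopes of accidental surfaces of genus at most $g$ of a hyperbolic knot differ by at most $2g-2$. So there are at most $2g-1$ of them.
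\end{proof}

\end{document}
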